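\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\EH{\mathfrak{H}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title{\bfseries An elementary proof of the Variance-Gamma bound\\
and the six moment theorem on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eichelsbacher and Th\"ale bounded the Wasserstein distance between a functional of an isonormal Gaussian process and a Variance-Gamma law in terms of Malliavin operators, and deduced a six moment theorem on the second Wiener chaos. The known proof of their bound depends on estimates for a solution of the Stein equation built from modified Bessel functions. We replace these estimates by one page of averaging and integration by parts. The Stein equation is solved only up to a remainder with a smaller Lipschitz constant, and this remainder is absorbed by the distance itself. The argument covers all parameters and gives explicit constants that do not depend on the shape parameter.
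\end{abstract}

\section{Introduction}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\EH$. By the fourth moment theorem of Nualart and Peccati \cite{NuP}, a normalised sequence in a fixed Wiener chaos of $X$ is asymptotically normal exactly when its fourth moments tend to $3$. Nourdin and Peccati \cite{NP09} made this quantitative by joining Stein's method to Malliavin calculus, and they also treated Gamma limits.

Eichelsbacher and Th\"ale \cite{ET} carried this programme over to the centred Variance-Gamma laws $VG_c(r,\theta,\sigma)$, where $r,\sigma>0$ and $\theta\in\RR$. If $Y$ has such a law and $F$ is a centred, sufficiently regular functional of $X$, their main estimate is
\begin{equation}\label{eq:intro}
d_W(F,Y)\le C_1\,\EE\big|\Gamma_3(F)-2\theta\,\Gamma_2(F)-\sigma^2(F+r\theta)\big|
+C_2\,\big|\EE[\Gamma_2(F)]-r(\sigma^2+2\theta^2)\big|.
\end{equation}
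Here $d_W$ is the Wasserstein distance, $\Gamma_2$ and $\Gamma_3$ are the operators recalled in Section \ref{sec:mall}, and $C_1,C_2$ depend only on $r,\theta,\sigma$. From \eqref{eq:intro} they derive the six moment theorem: a sequence in the second chaos converges in distribution to $Y$ if and only if its moments of orders two to six converge to those of $Y$.

The Malliavin calculus behind \eqref{eq:intro} takes a few lines. The difficulty lies in Gaunt's Stein equation \cite{G14}, which is of second order, has a singular point, and is solved by integrals of modified Bessel functions. The estimates available to the authors of \cite{ET} gave \eqref{eq:intro} only for the bounded Wasserstein distance; see \cite[Section 1.1]{AET}. The statement for $d_W$ was completed by Gaunt, for $\theta=0$ in \cite{G20} and in general in \cite{G22}. Already the case $\theta=0$ draws on the iterative technique of \cite{DGV} and on three separate papers about inequalities for integrals of Bessel functions.

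The purpose of this note is to prove \eqref{eq:intro} and the six moment theorem without any of this. We obtain
\[
C_1=\frac{2}{\sigma^2},\qquad C_2=\frac{1}{\sqrt{\theta^2+\sigma^2}}.
\]
The idea is not to solve the Stein equation. Write $\cS$ for the Stein operator. Given a smooth $1$-Lipschitz function $h$, we exhibit an average $\varphi$ of $h'$ such that
\[
(r+1)h+\cS\varphi\quad\text{is $r$-Lipschitz.}
\]
Comparing expectations under $F$ and $Y$ yields
$(r+1)\,d_W(F,Y)\le r\,d_W(F,Y)+\sup_\varphi|\EE[\cS\varphi(F)]|$,
and it remains to subtract. The bounds on $\varphi'$ and $\varphi''$ are immediate, because each is a multiple of a difference of two averages of $h'$.

\medskip

Section \ref{sec:mall} lists the textbook facts from Malliavin calculus that we use. Section \ref{sec:stein} contains the new argument. Section \ref{sec:general} deduces \eqref{eq:intro}, which is Theorem 4.1 of \cite{ET}. Section \ref{sec:second} deduces the cumulant bounds and the six moment theorem, which are Theorems 5.10, 5.7 and 5.8 there. Numbers in \cite{ET} refer to the arXiv version of September 2014.

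\medskip

The absorption step is modelled on the inequalities of Goldstein \cite{Go} and of Bhattacharjee and Goldstein \cite{BG} for Dickman approximation; Remark \ref{rem:origin} explains the connection. The form \eqref{eq:Sfact} of $\cS$ is the nonlocal Stein operator of Arras and Houdr\'e \cite{AH} for this law. Barman, Ichiba and Vellaisamy \cite{BIV} invert that operator by a semigroup. They too avoid Bessel functions, but their bounds are for a weaker distance with smoother test functions. The computation in Section \ref{sec:general} is the one from \cite{ET}. The use of a polynomial in the eigenvalues in Section \ref{sec:second} is due to Nourdin and Poly \cite{NPo} and to Azmoodeh, Peccati and Poly \cite{APP}. Arras, Azmoodeh, Poly and Swan \cite{AAPS} turned it into a bound for the $2$-Wasserstein distance by matching eigenvalues. In the present setting their method needs both $F$ and $Y$ to lie in the second chaos, so it does not give \eqref{eq:intro}.

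\section{Elements of Malliavin calculus}\label{sec:mall}

The material of this section can be found in \cite{NPbook,Nu}.

\paragraph{Malliavin operators.}
We write $D$ for the Malliavin derivative, $\delta$ for its adjoint, $L=-\delta D$ for the Ornstein-Uhlenbeck generator and $L^{-1}$ for its pseudo-inverse. The Sobolev spaces are denoted by $\DD^{m,p}$. For $G\in L^2(\Omega)$ one has $G-\EE[G]=\delta(-DL^{-1}G)$. Duality and the chain rule therefore give
\begin{equation}\label{eq:ibp}
\EE[\psi(F)G]=\EE[\psi(F)]\,\EE[G]+\EE\big[\psi'(F)\langle DF,-DL^{-1}G\rangle_\EH\big]
\end{equation}
for $F\in\DD^{1,2}$ and $\psi\in C^1(\RR)$ with bounded derivative.

\paragraph{$\Gamma$-operators.}
For $F\in\DD^{1,p}$ with $p\ge4$, put
\[
\Gamma_2(F)=\langle DF,-DL^{-1}F\rangle_\EH,\qquad
\Gamma_3(F)=\langle DF,-DL^{-1}\Gamma_2(F)\rangle_\EH .
\]
The operator $DL^{-1}$ is bounded from $L^q(\Omega)$ to $L^q(\Omega;\EH)$ for $2\le q<\infty$, by Meyer's inequalities \cite[Sections 1.4 and 1.5]{Nu}. H\"older's inequality then shows that
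\begin{equation}\label{eq:integr}
\Gamma_2(F)\in L^{p/2}(\Omega),\qquad \Gamma_3(F)\in L^{p/3}(\Omega).
\end{equation}

\paragraph{The second chaos.}
Its elements are the double integrals $F=I_2(f)$ with $f\in\EH^{\odot2}$. By the spectral theorem, $f=\frac12\sum_jc_j\,e_j\otimes e_j$ with $(e_j)$ orthonormal and $\sum_jc_j^2<\infty$. The variables $N_j=X(e_j)$ are independent standard Gaussians. With $\kappa_k$ denoting the $k$th cumulant,
\begin{equation}\label{eq:spec}
F=\frac12\sum_jc_j(N_j^2-1),\qquad \frac{\kappa_k(F)}{(k-1)!}=\frac12\sum_jc_j^k\quad(k\ge2);
\end{equation}
see \cite[Section 2.7.4]{NPbook}. The contraction $\otimes_1$ is composition of the associated Hilbert-Schmidt operators, so that $f\otimes_1f=\frac14\sum_jc_j^2\,e_j\otimes e_j$, and so on. Finally, $F$ belongs to every $\DD^{m,p}$, and hypercontractivity gives universal constants $K_k$ with
\begin{equation}\label{eq:hyper}
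\EE|F|^k\le K_k\,\EE[F^2]^{k/2}\qquad(k\ge2).
\end{equation}

\section{Stein's method with a remainder}\label{sec:stein}

\paragraph{The Wasserstein distance.}
For integrable random variables $Z$ and $Y$, the distance $d_W(Z,Y)$ is the supremum of $|\EE[h(Z)]-\EE[h(Y)]|$ over all $1$-Lipschitz functions $h$. It is at most $\EE|Z|+\EE|Y|$. Mollification approximates every such $h$ uniformly, so it suffices to take $h\in C^2(\RR)$ with $\|h'\|_\infty\le1$ and $\|h''\|_\infty<\infty$. We call these functions \emph{admissible}.

\paragraph{Variance-Gamma distributions.}
Fix $r,\sigma>0$ and $\theta\in\RR$. From now on $Y$ has the law $VG_c(r,\theta,\sigma)$. This is the law of $\theta(V-r)+\sigma\sqrt V N$, where $V$ is $\chi^2$-distributed with $r$ degrees of freedom and $N$ is an independent standard Gaussian. (It is the Variance-Gamma law with location $\mu=-r\theta$; see \cite[Section 2.2]{AET}.) Define
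\[
\tau=\sqrt{\theta^2+\sigma^2},\qquad a=\tau+\theta,\qquad b=\tau-\theta .
\]
Then $a,b>0$, $a+b=2\tau$, $a-b=2\theta$ and $ab=\sigma^2$. Conditioning on $V$ shows that $Y+r\theta$ has the characteristic function
\[
(1-2i\theta t+\sigma^2t^2)^{-r/2}=(1-iat)^{-r/2}(1+ibt)^{-r/2}.
\]
We may thus assume that
\begin{equation}\label{eq:gammadiff}
Y+r\theta=aG_1-bG_2,
\end{equation}
where $G_1,G_2$ are independent with density $t^{r/2-1}e^{-t}/\Gamma(r/2)$ on $(0,\infty)$. In particular,
\begin{equation}\label{eq:cumY}
\frac{\kappa_k(Y)}{(k-1)!}=\frac r2\big(a^k+(-b)^k\big)\quad(k\ge2),
\end{equation}
so that $\kappa_2(Y)=r(\sigma^2+2\theta^2)$ and $\kappa_3(Y)=2r\theta(3\sigma^2+4\theta^2)$.

\paragraph{The Stein operator.}
Let $\varphi\in C^2_b(\RR)$, meaning that $\varphi,\varphi',\varphi''$ are bounded and continuous. The operator of \cite{G14} is
\[
\cS\varphi(x)=\sigma^2(x+r\theta)\varphi''(x)+\big(r\sigma^2+2\theta(x+r\theta)\big)\varphi'(x)-x\varphi(x).
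\]
Put
\begin{equation}\label{eq:udef}
u_+=\varphi+b\varphi',\qquad u_-=\varphi-a\varphi',\qquad u=u_+-au_+'=u_-+bu_-'.
\end{equation}
Both expressions for $u$ equal $\varphi-2\theta\varphi'-\sigma^2\varphi''$. Since $\frac12(au_+-bu_-)=\theta\varphi+\sigma^2\varphi'$, we have
\begin{equation}\label{eq:Sfact}
\cS\varphi(x)=\frac r2\big(au_+(x)-bu_-(x)\big)-(x+r\theta)\,u(x).
\end{equation}
The following identity is known from \cite{G14}, but \eqref{eq:Sfact} gives a quick proof.

\begin{lemma}\label{lem:stein}
For every $\varphi\in C_b^2(\RR)$ one has $\EE[\cS\varphi(Y)]=0$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\psi'$ be bounded and continuous. The derivative of $t^{r/2}e^{-t}\psi(t)$ integrates to zero over $(0,\infty)$, that is,
$\EE[G_i\,(\psi-\psi')(G_i)]=\frac r2\EE[\psi(G_i)]$.
Use this for $i=1$ and $\psi(t)=u_+(at-bG_2-r\theta)$, conditionally on $G_2$. Use it again for $i=2$ and $\psi(t)=u_-(aG_1-bt-r\theta)$, conditionally on $G_1$. By \eqref{eq:udef},
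\[
\EE[G_1u(Y)]=\frac r2\EE[u_+(Y)],\qquad \EE[G_2u(Y)]=\frac r2\EE[u_-(Y)].
\]
Multiply these equations by $a$ and $-b$, add them, and apply \eqref{eq:gammadiff} and \eqref{eq:Sfact}.
\end{proof}

\paragraph{The key inequality.}
Let $\cC$ be the set of all $\varphi\in C^2(\RR)$ with
\[
\|\varphi\|_\infty\le1,\qquad\|\varphi'\|_\infty\le\frac1\tau,\qquad\|\varphi''\|_\infty\le\frac2{\sigma^2}.
\]

\begin{proposition}\label{prop:key}
Every integrable random variable $Z$ satisfies
\[
d_W(Z,Y)\le\sup_{\varphi\in\cC}\big|\EE[\cS\varphi(Z)]\big|.
\]
\end{proposition}

\begin{proof}
Let $h$ be admissible. This time we start from $u$ and $u_\pm$, and recover $\varphi$ from them. Set
\[
u(x)=(r+1)\int_0^1t^r\,h'\big(t(x+r\theta)-r\theta\big)\dd t,
\]
\[
u_+(x)=\int_0^\infty u(x+as)\,e^{-s}\dd s,\qquad u_-(x)=\int_0^\infty u(x-bs)\,e^{-s}\dd s .
\]
These functions are averages of $h'$, so they are bounded by $1$ in absolute value. Differentiating under the integrals and then integrating by parts in $t$ or $s$, we get
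\begin{equation}\label{eq:odes}
(x+r\theta)u'=(r+1)(h'-u),\qquad au_+'=u_+-u,\qquad bu_-'=u-u_- .
\end{equation}
Define $\varphi$ by the first of the following formulas. The other two follow from \eqref{eq:odes} and $ab=\sigma^2$:
\[
\varphi=\frac{au_++bu_-}{a+b},\qquad
\varphi'=\frac{u_+-u_-}{a+b},\qquad
\sigma^2\varphi''=\frac{bu_++au_-}{a+b}-u .
\]
Hence $\varphi\in\cC$, and the relations \eqref{eq:udef} hold. We may therefore differentiate \eqref{eq:Sfact} and insert \eqref{eq:odes}:
\[
(\cS\varphi)'=\frac r2(u_++u_--2u)-u-(r+1)(h'-u)=\frac r2(u_++u_-)-(r+1)h'.
\]
It follows that $g=(r+1)h+\cS\varphi$ satisfies $\|g'\|_\infty\le r$. By Lemma \ref{lem:stein},
\begin{align*}
(r+1)\big|\EE[h(Z)]-\EE[h(Y)]\big|
&=\big|\EE[g(Z)]-\EE[g(Y)]-\EE[\cS\varphi(Z)]\big|\\
&\le r\,d_W(Z,Y)+\big|\EE[\cS\varphi(Z)]\big|.
\end{align*}
Take the supremum over $h$ and subtract the finite number $r\,d_W(Z,Y)$ from both sides.
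\end{proof}

The next two remarks are not used later.

\begin{remark}\label{rem:origin}
Here is where the construction comes from. Let $U$ be uniform on $[0,1]$, and let $J$ be a standard exponential variable multiplied by $a$ or $-b$, each with probability $\frac12$. Take all variables independent. In the coordinate $w=x+r\theta$, the function $g/(r+1)$ is, up to an additive constant, $w\mapsto\EE[h(U^{1/r}(w+J))]$. Thus the proof uses that the law of $Y+r\theta$ is a fixed point of $W\mapsto U^{1/r}(W+J)$, and that this map contracts $d_W$ by the factor $r/(r+1)$. With $J=1$ one obtains the Dickman transformation of \cite{Go,BG}. What has to be added here is that averaging over the two exponential jumps produces the two bounded derivatives of $\varphi$.
\end{remark}

\begin{remark}
The function $g/r$ is again admissible. The construction can therefore be repeated, giving $\varphi_0,\varphi_1,\ldots\in\cC$. Then $\varphi=-\sum_{k\ge0}r^k(r+1)^{-k-1}\varphi_k$ lies in $\cC$, and $h-\cS\varphi$ has Lipschitz constant zero. By Lemma \ref{lem:stein}, $\varphi$ solves the Stein equation $\cS\varphi=h-\EE[h(Y)]$, with the Stein factors $1$, $1/\tau$ and $2/\sigma^2$. For $\theta=0$ and large $r$, the bounds on $\varphi'$ and $\varphi''$ in \cite[Theorem 3.1]{G20} are smaller than ours, since they decay in $r$. That decay matters in the Gaussian limit $r\to\infty$, which we do not consider.
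\end{remark}

\section{The Wasserstein bound for general functionals}\label{sec:general}

For $F\in\DD^{1,4}$ we abbreviate
\[
R(F)=\Gamma_3(F)-2\theta\,\Gamma_2(F)-\sigma^2(F+r\theta).
\]
The following result contains \cite[Theorem 4.1]{ET}, where the hypotheses are $F\in\DD^{2,4}$ and $F\in\DD^{3,8}$, respectively.

\begin{theorem}\label{thm:general}
Let $F\in\DD^{1,4}$ with $\EE[F]=0$. Then
\[
d_W(F,Y)\le\frac2{\sigma^2}\,\EE|R(F)|+\frac1{\sqrt{\theta^2+\sigma^2}}\,\big|\EE[\Gamma_2(F)]-r(\sigma^2+2\theta^2)\big|.
\]
If $F\in\DD^{1,6}$, then $\Gamma_3(F)$ and $R(F)$ are square-integrable, and $\EE|R(F)|\le\EE[R(F)^2]^{1/2}$.
\end{theorem}

\begin{proof}
Let $\varphi\in\cC$. Since $\Gamma_2(F)\in L^2(\Omega)$ by \eqref{eq:integr}, three applications of \eqref{eq:ibp} give
\begin{align*}
\EE[F\varphi'(F)]&=\EE[\varphi''(F)\Gamma_2(F)],\\
\EE[F\varphi(F)]&=\EE[\varphi'(F)\Gamma_2(F)]=\EE[\varphi'(F)]\,\EE[\Gamma_2(F)]+\EE[\varphi''(F)\Gamma_3(F)].
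\end{align*}
Inserting these in the definition of $\cS$, we find
\[
\EE[\cS\varphi(F)]=-\EE[\varphi''(F)R(F)]+\EE[\varphi'(F)]\big(r(\sigma^2+2\theta^2)-\EE[\Gamma_2(F)]\big).
\]
The bound now follows from Proposition \ref{prop:key} and the definition of $\cC$. The last assertion follows from \eqref{eq:integr} with $p=6$ and the Cauchy-Schwarz inequality.
\end{proof}

\section{Explicit bounds on the second Wiener chaos}\label{sec:second}

\subsection{Bounds in terms of cumulants}

For a centred random variable $Z$ with six finite moments and cumulants $\kappa_k=\kappa_k(Z)$, define
\begin{align*}
\Delta(Z)&=\frac{\kappa_6}{120}-\frac\theta6\,\kappa_5+\frac{2\theta^2-\sigma^2}3\,\kappa_4+2\theta\sigma^2\kappa_3+\sigma^4\kappa_2,\\
M(Z)&=\frac{\kappa_3}2-2\theta\kappa_2-r\theta\sigma^2 .
\end{align*}

\begin{lemma}\label{lem:second}
One has $\Delta(Y)=M(Y)=0$. For $F=I_2(f)$,
\[
\Delta(F)=2\,\big\|4(f\otimes_1f)\otimes_1f-4\theta\,f\otimes_1f-\sigma^2f\big\|_{\EH^{\otimes2}}^2
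\quad\text{and}\quad
\EE[R(F)^2]=\Delta(F)+M(F)^2 .
\]
\end{lemma}

\begin{proof}
Let $p(c)=c(c-a)(c+b)=c^3-2\theta c^2-\sigma^2c$. Replacing each power $c^k$ in $p(c)^2$ by $\kappa_k/(k-1)!$ produces $\Delta$. Hence \eqref{eq:cumY} and \eqref{eq:spec} give
\[
\Delta(Y)=\frac r2\big(p(a)^2+p(-b)^2\big)=0,\qquad \Delta(F)=\frac12\sum_jp(c_j)^2 .
\]
The values of $\kappa_2(Y)$ and $\kappa_3(Y)$ give $M(Y)=0$. The kernel inside the norm is $\frac12\sum_jp(c_j)\,e_j\otimes e_j$, which proves the formula for $\Delta(F)$.

Next, $DF=\sum_jc_jN_je_j$. Moreover, for square-summable $(d_j)$, the operator $-DL^{-1}$ maps $\frac12\sum_jd_j(N_j^2-1)$ to $\frac12\sum_jd_jN_je_j$, and it annihilates constants. Therefore $\Gamma_k(F)=\frac12\sum_jc_j^kN_j^2$ for $k=2,3$, and
\[
R(F)=M(F)+\frac12\sum_jp(c_j)(N_j^2-1).
\]
The series is centred and has variance $\frac12\sum_jp(c_j)^2=\Delta(F)$.
\end{proof}

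\begin{theorem}\label{thm:cum}
Let $F=I_2(f)$ and write $\kappa_k=\kappa_k(F)$.
\begin{itemize}
\item[(a)] For all $r,\sigma>0$ and $\theta\in\RR$,
\[
d_W(F,Y)\le\frac2{\sigma^2}\big(\Delta(F)+M(F)^2\big)^{1/2}+\frac{|\kappa_2-r(\sigma^2+2\theta^2)|}{\sqrt{\theta^2+\sigma^2}} .
\]
\item[(b)] If $\theta=0$, then also
\[
d_W(F,Y)\le\frac{10}{\sigma^2}\Big(\frac{\kappa_6}{120}-\frac{\kappa_4\kappa_2}{3r}+\frac{\kappa_2^3}{r^2}+\frac{\kappa_3^2}6\Big)^{1/2}+\frac{3\,|\kappa_2-r\sigma^2|}{\sigma\sqrt r}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{thm:general} combined with Lemma \ref{lem:second} and $\EE[\Gamma_2(F)]=\kappa_2$.

For (b), let $Q$ be the expression under the square root and put $s=\sqrt{\kappa_2/r}$. Let $\Delta_s\ge0$ be the value of $\Delta(F)$ with $s$ in place of $\sigma$. Then $Q=\Delta_s+\kappa_3^2/6$, so $\Delta_s+M(F)^2=\Delta_s+\kappa_3^2/4\le\frac32Q$.

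Suppose that $s\ge\sigma/2$. The variable $(s/\sigma)Y$ has the law $VG_c(r,0,s)$ and the same variance as $F$. Part (a) for this target, the triangle inequality and $\EE|Y|\le\sigma\sqrt r$ yield
\[
d_W(F,Y)\le\frac2{s^2}\sqrt{\tfrac32Q}+\sqrt r\,|s-\sigma|\le\frac{10}{\sigma^2}\sqrt Q+\sqrt r\,|s-\sigma|.
\]
If $s<\sigma/2$, then simply $d_W(F,Y)\le\sqrt r\,(s+\sigma)\le3\sqrt r\,|s-\sigma|$. In both cases we conclude with $\sqrt r\,|s-\sigma|\le|\kappa_2-r\sigma^2|/(\sigma\sqrt r)$.
\end{proof}

\subsection{The six moment theorem}

\begin{theorem}\label{thm:six}
Let $F_n=I_2(f_n)$ with $f_n\in\EH^{\odot2}$. As $n\to\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $F_n$ converges to $Y$ in distribution;
\item[(b)] $\EE[F_n^k]\to\EE[Y^k]$ for $k=2,3,4,5,6$;
\item[(c)] $\EE[F_n^2]\to r(\sigma^2+2\theta^2)$,
$\;\langle f_n\otimes_1f_n,f_n\rangle_{\EH^{\otimes2}}\to\frac34r\theta\sigma^2+r\theta^3$, and
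\[
\big\|4(f_n\otimes_1f_n)\otimes_1f_n-4\theta\,f_n\otimes_1f_n-\sigma^2f_n\big\|_{\EH^{\otimes2}}\to0;
\]
\item[(d)] $d_W(F_n,Y)\to0$.
\end{itemize}
If $\theta=0$, it is enough to require {\rm(b)} for $k=2,4,6$.
\end{theorem}

\begin{proof}
Assume (a). By \eqref{eq:hyper} and the Paley-Zygmund inequality, $\PP\big(F_n^2\ge\frac12\EE[F_n^2]\big)\ge1/(4K_4)$. Tightness thus forces $\EE[F_n^2]$ to be bounded. By \eqref{eq:hyper} the eighth moments are bounded too, and (b) follows by uniform integrability.

By Lemma \ref{lem:second} and the identity $\kappa_3(F_n)=8\langle f_n\otimes_1f_n,f_n\rangle_{\EH^{\otimes2}}$, condition (c) says that
\[
\kappa_2(F_n)\to\kappa_2(Y),\qquad\kappa_3(F_n)\to\kappa_3(Y),\qquad\Delta(F_n)\to0 .
\]
This follows from (b), because $\Delta(Y)=0$. It implies $M(F_n)\to M(Y)=0$, and hence (d) by Theorem \ref{thm:cum}(a). Clearly (d) implies (a).

Finally, let $\theta=0$. For a centred variable with moments $m_k$ one has $\kappa_2=m_2$, $\kappa_3=m_3$, $\kappa_4=m_4-3m_2^2$ and $\kappa_6=m_6-15m_4m_2-10m_3^2+30m_2^3$. So $\Delta+\kappa_3^2/12$ is a polynomial in $m_2,m_4,m_6$ alone, and it vanishes for $Y$. If these three moments converge, then $\Delta(F_n)+\kappa_3(F_n)^2/12\to0$. Both summands are nonnegative, so (c) holds.
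\end{proof}

\begin{remark}
We record how these statements correspond to those of \cite{ET}. Expanding $M(F)^2$ in Theorem \ref{thm:cum}(a) gives the expression in \cite[Theorem 5.10(a)]{ET}. The law called $\Gamma_s(\lambda,r)$ in their Theorems 5.7 and 5.10(b) is $VG_c(2r,0,1/\lambda)$, so these results follow on replacing $(r,\sigma)$ by $(2r,1/\lambda)$. No symmetrisation is needed in (c), since the contractions there are already symmetric.

Condition (c) corrects two misprints in \cite[Theorem 5.8]{ET}. First, the coefficient of $f_n\otimes_1f_n$ is printed there as $2\theta$, whereas Lemma \ref{lem:second}, like the proof in \cite{ET}, gives $4\theta$. Second, the scalar $\langle f_n\otimes_1f_n,f_n\rangle_{\EH^{\otimes2}}$ appears there inside a norm. It must be taken with its sign, as its limit is negative for $\theta<0$.
\end{remark}

\end{document}
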